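\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title[Magnetic Yang--Mills--Higgs fields at critical regularity]{Global well-posedness and scattering for the purely magnetic, spherically symmetric Yang--Mills--Higgs equations in the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that purely magnetic, spherically symmetric Yang--Mills--Higgs fields on $\R^{1+3}$ exist globally and scatter for data of any size in $\dot H^{1/2}\times\dot H^{-1/2}$. The gauge group is compact, and the Higgs potential is any nonnegative invariant quartic, possibly zero. This carries Dodson's critical theory of the radial conformal wave equation over to gauge theory.
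\end{abstract}

\section{Introduction}
The subject of this paper is the large data problem, at the regularity dictated by scaling, for the Yang--Mills--Higgs equations
\begin{equation}\label{ymh}
D^\mu F_{\mu\nu}=J_\nu,\qquad D^\mu D_\mu\phi=\nabla U(\phi),\qquad A_\mu:\R^{1+3}\to\g,\qquad \phi:\R^{1+3}\to E.
\end{equation}
Here $\g$ is the Lie algebra of a compact group, with an invariant inner product. It acts by skew-symmetric maps on a Euclidean space $E$, and $U\ge0$ is an invariant homogeneous quartic polynomial on $E$. The curvature and covariant derivative of $A$ are $F$ and $D$, the signature is $(-+++)$, and $\langle J_\nu,\xi\rangle=\langle D_\nu\phi,\xi\phi\rangle$ for $\xi\in\g$. Both $U=0$ and $E=0$ are allowed, and $E=0$ is the Yang--Mills equation.

\begin{definition}[Magnetic spherical symmetry]\label{d1}
Let a compact Lie group $K$ act orthogonally on $\R^3$, $\g$ and $E$, preserving the bracket, the action of $\g$ on $E$, and $U$. We call $K$ a magnetic spherical symmetry if it is transitive on $S^2$ and the only $K$-equivariant map $S^2\to\g$ is zero.
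\end{definition}

For a $K$-equivariant field, $A_0$, $x\cdot A$, $\operatorname{div}A$, the radial electric field, and both sides of the Gauss constraint are equivariant $\g$-valued functions, so they all vanish. Thus the gauge is fixed and the data are unconstrained.

The basic example is $\g=\mathfrak{so}(3)\cong\mathfrak{su}(2)$ and $E=\R^3$, with $K=O(3)$ acting on $\g$ by conjugation. Put $r=|x|$, $\omega=x/r$ and $U=\frac\lambda4|\phi|^4$. The equivariant fields are $A=(\psi-1)\,\omega\times d\omega$ and $\phi=H\omega/r$, which is the 't Hooft--Polyakov ansatz, and \eqref{ymh} becomes
\begin{equation}\label{tp}
\psi_{tt}-\psi_{rr}+\frac{\psi(\psi^2-1+H^2)}{r^2}=0,\qquad H_{tt}-H_{rr}+\frac{2\psi^2H+\lambda H^3}{r^2}=0.
\end{equation}
Setting $H=0$ gives the equivariant $SU(2)$ Yang--Mills equation. Examples of higher rank, with $\g=\mathfrak{so}(2n+1)$, come from the action of $O(3)$ on harmonic polynomials of degree $n$.

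Write $\Psi=(A,\phi)$ and $\vec\Psi=(\Psi,\partial_t\Psi)$. Our main result is the following.

\begin{theorem}\label{t1}
Let $K$ be a magnetic spherical symmetry. For all $K$-equivariant data $\vec\Psi(0)\in\dot H^{1/2}\times\dot H^{-1/2}(\R^3)$, the system \eqref{ymh} is globally well-posed and the solution scatters. There is a function $C:[0,\infty)\to[0,\infty)$, depending only on $\g,E,U,K$, such that
\begin{equation}\label{bound}
\|\Psi\|_{L^4(\R^{1+3})}+\sup_{t\in\R}\|\vec\Psi(t)\|_{\dot H^{1/2}\times\dot H^{-1/2}}\le C\big(\|\vec\Psi(0)\|_{\dot H^{1/2}\times\dot H^{-1/2}}\big).
\end{equation}
\end{theorem}

\begin{definition}[Global well-posedness and scattering]
A solution is an equivariant field that satisfies the Duhamel formula \eqref{duh} and has $\Psi\in L^4_{t,x}$ and $|x|^{-1/2}\Psi\in L^{8/3}_{t,x}$ on compact time intervals. Global well-posedness means that there is exactly one solution on $\R$, and that $\vec\Psi\in C(\R;\dot H^{1/2}\times\dot H^{-1/2})$ depends continuously on the data. Scattering means that there are solutions $\Psi_\pm$ of the free wave equation with
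\[
\lim_{t\to\pm\infty}\|\vec\Psi(t)-\vec\Psi_\pm(t)\|_{\dot H^{1/2}\times\dot H^{-1/2}}=0.
\]
\end{definition}

The scaling $\Psi\mapsto\kappa\Psi(\kappa t,\kappa x)$ preserves \eqref{ymh} and every norm in \eqref{bound}, so the regularity in Theorem \ref{t1} is the critical one. The symmetry is essential to the proof. We make no claim about fields with a radial electric component, or about fields without symmetry.

\subsection{Outline of previous results}
Smooth solutions of \eqref{ymh} are global by Eardley and Moncrief \cite{EM}. Klainerman and Machedon \cite{KM} proved global well-posedness for the Yang--Mills equation at finite energy, and Oh \cite{Oh} gave a second proof. Below the energy, Tao \cite{T1} proved local well-posedness in $H^s$, $s>\frac34$, for small data, and Oh and Tataru \cite{OT1} removed the smallness. A local result in a Besov space with angular regularity is in \cite{Ho}. For the related Maxwell--Klein--Gordon system, Keel, Roy and Tao \cite{KRT} obtained global solutions for $s>\sqrt3/2$.

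Decay and scattering have been studied for regular data with weights at infinity. See \cite{CBC} for small data, \cite{GS} for spherically symmetric fields, and \cite{WYY} for general large data.

Well-posedness in the critical space is conjectured, for small data and in a weak sense, in \cite{KS}. For the Yang--Mills equation it is known in high dimensions \cite{KrS} and in dimension four \cite{KT}. In dimension four the critical norm is the energy, and there is a large data theory \cite{OT2}. In dimension three no conserved quantity controls the critical norm. We know of no earlier large data result at this regularity, even for \eqref{tp} with $H=0$.

The closest work concerns scalar equations. Dodson proved global well-posedness and scattering in the critical space for the radial defocusing cubic wave equation on $\R^3$ \cite{D1}, which is the case $\g=0$, $E=\R$ of Theorem \ref{t1}. He then treated the conformal power in dimensions $d\ge4$ \cite{D2} and intercritical powers \cite{D3}.

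\subsection{Outline of the argument}
The main idea comes from \cite{D2}, which builds on the Fourier truncation method of \cite{Bo,KPV}. The solution is written as $v+w$, where $v$ has large but finite conformal energy and $w$ is small in the critical space. A local energy estimate for $v$ controls the cross terms, and some of these terms are moved into the equation for $w$.

In \cite{D2} the potential energy controls the integrand of the scattering norm. For a gauge field this fails. The potential energy density of \eqref{tp} is
\[
r^{-2}\big(\tfrac12(\psi^2-1)^2+\psi^2H^2+\tfrac\lambda4H^4\big).
\]
It vanishes at a second vacuum $(\psi,H)=(-1,0)$, and for $\lambda=0$ it does not grow along the line $\psi=0$. We therefore use only that the potential energy is nonnegative. This requires three changes.

First, we pass to the Einstein cylinder, as in \cite{CBC}. There the conformal energy is the ordinary energy, the time interval is bounded, and Hardy's inequality bounds the scattering norm.

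Second, we divide the cross terms by position, where \cite{D2} divides them by amplitude. If the data are cut at frequency $N$, the terms within distance $1/N$ of the poles go to $w$, and the others go to $v$.

Third, the lack of coercivity costs a factor $\log N$ in the energy estimate. We recover it by choosing $N$ well. The frequency envelope $c_N$ of the data, in the sense of \cite{T2}, is square summable over dyadic $N$. Hence $c_N^2\log N\to0$ along a subsequence.

Section 2 reduces \eqref{ymh} to a radial system. Section 3 contains the linear and perturbative theory, and Section 4 the Morawetz estimate. Section 5 estimates $w$, and Section 6 proves scattering. The uniform bound \eqref{bound} is obtained in Section 7.

\section{Reduction to a radial system}
Let $V$ be the space of $K$-equivariant pairs $(a,h)$, where $a$ is a $\g$-valued one-form on $S^2$ and $h:S^2\to E$. Give $V$ the $L^2(S^2)$ inner product. Such a pair is determined by its value at one point, so $V$ is finite dimensional. Every equivariant field has the form
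\[
A=a(t,r),\qquad \phi=h(t,r)/r,\qquad \Phi(t,r):=(a,h)\in V.
\]
Up to an exact derivative, the Yang--Mills--Higgs action of this field is
\[
\iint\Big(-\tfrac12|\Phi_t|^2+\tfrac12|\Phi_r|^2+\frac{W(\Phi)}{r^2}\Big)dr\,dt,
\]
where
\[
W(a,h)=\int_{S^2}\tfrac12\big|da+\tfrac12[a\wedge a]\big|^2+\tfrac12|dh+ah|^2+U(h).
\]
The Euler--Lagrange expression of an equivariant field is equivariant, so it suffices to test it against equivariant variations. Thus, for smooth equivariant fields, \eqref{ymh} is equivalent to
\begin{equation}\label{sys}
\Phi_{tt}-\Phi_{rr}+r^{-2}\nabla W(\Phi)=0,\qquad \Phi(t,0)=0.
\end{equation}

The function $d^*a$ is equivariant and $\g$-valued, so it vanishes. The Hessian $\Lambda$ of $W$ at $0$ is therefore the Hodge Laplacian of $S^2$, restricted to $V$. From now on we use only the following properties.
\begin{equation}\label{W}
\begin{gathered}
W\ge0\text{ is a polynomial of degree at most four on }V,\qquad W(0)=0,\\
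\text{each eigenvalue of }\Lambda\text{ equals }\ell(\ell+1)\text{ for an integer }\ell\ge0.
\end{gathered}
\end{equation}
Implicit constants may depend on $W$. Write $\nabla W(\Phi)=\Lambda\Phi+\cN(\Phi)$, so that $\cN$ has only quadratic and cubic terms.

Let $\cL=-\partial_r^2+\Lambda/r^2$ on $L^2((0,\infty);V)$, with form domain $H^1_0$. The map $\Psi\mapsto\Phi$ is unitary on $L^2$ and takes $-\Delta$ to $\cL$. So the critical space becomes the space $\dot\cH$ with norm
\[
\|(y_0,y_1)\|_{\dot\cH}^2=\|\cL^{1/4}y_0\|_{L^2}^2+\|\cL^{-1/4}y_1\|_{L^2}^2.
\]
By a free wave we mean a solution of $y_{tt}+\cL y=0$ with data in $\dot\cH$. Set
\begin{equation}\label{S}
d\mu=\frac{dt\,dr}{r^2},\qquad S(I)=L^{8/3}\cap L^4\big(I\times(0,\infty),d\mu\big),\qquad S=S(\R).
\end{equation}
The norm of $\Phi$ in $S$ is comparable to $\||x|^{-1/2}\Psi\|_{L^{8/3}_{t,x}}+\|\Psi\|_{L^4_{t,x}}$. If $y$ is the free wave with the given data, the Duhamel formula for \eqref{sys} is
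\begin{equation}\label{duh}
\Phi=y-\cD\cN(\Phi),\qquad \cD f(t)=\int_0^t\frac{\sin((t-t')\sqrt\cL)}{\sqrt\cL}\,r^{-2}f(t')\,dt'.
\end{equation}
Theorem \ref{t1} is now a special case of the next statement.

\begin{theorem}\label{t2}
Assume \eqref{W}. Then \eqref{sys} is globally well-posed in $\dot\cH$, every solution scatters, and
\[
\|\Phi\|_S+\sup_t\|\vec\Phi(t)\|_{\dot\cH}\le C\big(W,\|\vec\Phi(0)\|_{\dot\cH}\big).
\]
\end{theorem}

\section{Strichartz estimates and small data theory}
Define coordinates $(\tau,\theta)$ by $t\pm r=\tan\frac{\tau\pm\theta}2$, and put $s=\sin\theta$. They map the half plane onto the triangle $\triangle=\{\theta>0,\ |\tau|+\theta<\pi\}$, which lies in the strip $[-\pi,\pi]\times(0,\pi)$. A computation gives $r^{-2}(dt^2-dr^2)=s^{-2}(d\tau^2-d\theta^2)$. Hence
\begin{equation}\label{conf}
r^2(\partial_t^2-\partial_r^2)=s^2(\partial_\tau^2-\partial_\theta^2),\qquad d\mu=\frac{d\tau\,d\theta}{s^2},
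\end{equation}
and \eqref{sys} becomes
\begin{equation}\label{strip}
\Phi_{\tau\tau}+L\Phi=-s^{-2}\cN(\Phi),\qquad L=-\partial_\theta^2+\Lambda/s^2.
\end{equation}
The form domain of $L$ is $H^1_0(0,\pi)$. On the strip, let $H^\alpha$ have norm $\|L^{\alpha/2}\cdot\|_{L^2}$, let $\cH^\alpha=H^\alpha\times H^{\alpha-1}$, and write $\vec y=(y,y_\tau)$. Lebesgue norms use Lebesgue measure unless $d\mu$ is shown.

\begin{lemma}[Strichartz estimates on the strip]\label{l1}
Let $y_{\tau\tau}+Ly=0$ on the strip. If $2\le p<\infty$ and $0<\frac1p-\sigma<1$, then
\begin{equation}\label{str}
\|s^\sigma y\|_{L^p(d\mu)}\lesssim_{p,\sigma}\|\vec y(0)\|_{\cH^{1/2-\sigma}}.
\end{equation}
Also, $\sup_\theta\|y(\cdot,\theta)\|_{L^2_\tau}\lesssim\|\vec y(0)\|_{\cH^0}$.
\end{lemma}

\begin{proof}
Diagonalize $\Lambda$ and consider a component with eigenvalue $\ell(\ell+1)$. An orthonormal eigenbasis for $L$ is given by Gegenbauer polynomials:
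\[
e_k=\mathrm{const}_k\,s^{\ell+1}C^{(\ell+1)}_{k-\ell-1}(\cos\theta),\qquad Le_k=k^2e_k,\qquad k\ge\ell+1.
\]
By \cite[\S4.7 and (7.33.6)]{Sz}, $|e_k|\lesssim\min(1,ks)^{\ell+1}\le\min(1,ks)$.

It suffices to treat $y=\sum y_ke^{\pm ik\tau}e_k$. Sobolev embedding on the circle gives
\[
\|y(\cdot,\theta)\|_{L^p_\tau}^2\lesssim\sum_kk^{1-2/p}|y_k|^2\min(1,ks)^2.
\]
The case $p=2$ is the last claim. For \eqref{str}, Minkowski's inequality yields
\[
\begin{aligned}
\|s^\sigma y\|_{L^p(d\mu)}^2&=\big\|s^{2\sigma-2/p}\|y(\cdot,\theta)\|_{L^p_\tau}^2\big\|_{L^{p/2}(d\theta/s)}\\
&\lesssim\sum_kk^{1-2/p}|y_k|^2\,\big\|s^{2\sigma-2/p}\min(1,ks)^2\big\|_{L^{p/2}(d\theta/s)}.
\end{aligned}
\]
The last norm is $O(k^{2/p-2\sigma})$ because $0<\frac1p-\sigma<1$.
\end{proof}

For an interval $I\subset[-\pi,\pi]$, define
\[
Y(I)=L^2\cap L^6\big(I\times(0,\pi),d\mu\big),\qquad
\|v\|_{X(I)}=\|\vec v\|_{C(I;\cH^1)}+\|v/s\|_{L^4(I\times(0,\pi))}.
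\]

\begin{lemma}\label{l2}
Let $\tau_0\in I$ and $y_{\tau\tau}+Ly=-s^{-2}f$ on $I$. For $\sigma\in\{0,\frac18\}$ and $0<R\le1$,
\begin{align}
\|\vec y\|_{C(I;\cH^{1/2-\sigma})}+\|s^\sigma y\|_{Y(I)}&\lesssim\|\vec y(\tau_0)\|_{\cH^{1/2-\sigma}}+\|s^\sigma f\|_{L^{4/3}(d\mu)},\label{inh1}\\
R^{-1/2}\|y\|_{L^2(I\times\{s\le R\})}&\lesssim\|\vec y(\tau_0)\|_{\cH^0}+\|s^{1/2}f\|_{L^{4/3}(d\mu)},\label{inh2}\\
\|y\|_{X(I)}&\lesssim\|\vec y(\tau_0)\|_{\cH^1}+\|s^{-2}f\|_{L^1_\tau L^2_\theta}.\label{inh3}
\end{align}
\end{lemma}

\begin{proof}
For $f=0$ these follow from Lemma \ref{l1}. In \eqref{inh3} take $p=4$ and $\sigma=-\frac12$; Minkowski's inequality then handles the source.

For $\sigma\in\{0,\frac18,\frac12\}$, the dual of \eqref{str} with exponents $(4,-\sigma)$ is
\[
\Big\|\int_Ie^{\pm i\tau\sqrt L}L^{-1/2}s^{-2}f\,d\tau\Big\|_{H^{1/2-\sigma}}\lesssim\|s^\sigma f\|_{L^{4/3}(d\mu)}.
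\]
Composing this with the homogeneous estimates proves \eqref{inh1} and \eqref{inh2} for the untruncated Duhamel integral. The Christ--Kiselev lemma \cite{CK} says that an integral operator bounded from $L^q_\tau$ to $L^p_\tau$, $q<p$, with values in Banach spaces, stays bounded when its kernel is restricted to $\tau'<\tau$. It applies here since $\frac43<2$.
\end{proof}

Given data $(y_0,y_1)$ on the half line, define data on $(0,\pi)$ by
\begin{equation}\label{data}
\tilde y_0(\theta)=y_0(r),\qquad \tilde y_1(\theta)=y_1(r)\frac{dr}{d\theta},\qquad r=\tan\frac\theta2.
\end{equation}

\begin{lemma}\label{l3}
The map \eqref{data} is an isomorphism from $\dot\cH$ to $\cH^{1/2}$. On the half plane, a solution of $y_{tt}+\cL y=-r^{-2}f$ satisfies
\begin{equation}\label{flat}
\|\vec y\|_{C(\R;\dot\cH)}+\|y\|_{L^p(d\mu)}\lesssim_p\|\vec y(0)\|_{\dot\cH}+\|f\|_{L^{4/3}(d\mu)},\qquad 2\le p<\infty.
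\end{equation}
If $\tilde y_{\tau\tau}+L\tilde y=-s^{-2}f$ on the strip, with data \eqref{data} and $f\in L^{4/3}(d\mu)$, then $\tilde y|_\triangle$ is the half plane solution with data $(y_0,y_1)$ and source $f|_\triangle$.
\end{lemma}

\begin{proof}
By Hardy's inequality, $\cL$ and $L$ are comparable as quadratic forms to the Dirichlet Laplacians on their intervals. The square root is operator monotone, so the square roots are comparable too. Thus, after odd extension,
\[
\|\cL^{1/4}y_0\|_{L^2}^2\sim\iint_{\R^2}\frac{|y_0(r)-y_0(r')|^2}{(r-r')^2}\,dr\,dr'
=\iint_{[-\pi,\pi]^2}\frac{|\tilde y_0(\theta)-\tilde y_0(\theta')|^2}{4\sin^2\frac{\theta-\theta'}2}\,d\theta\,d\theta'\sim\|\tilde y_0\|_{H^{1/2}}^2.
\]
The second components follow by duality, since $\tilde y_1\,d\theta=y_1\,dr$.

Next suppose that the data are in $C_0^\infty$, and that $f$ is smooth with compact support in the open strip, away from $\partial\triangle$. Multiply a component of $y/r$, or of $\tilde y/s$, by a spherical harmonic of the corresponding degree $\ell$. This gives a smooth solution of the inhomogeneous conformal wave equation on $\R^{1+3}$, respectively on $\R\times S^3$. By \eqref{conf} and uniqueness in the domain of dependence, $y=\tilde y$ on $\triangle$.

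Now \eqref{str} and density give \eqref{flat} for $f=0$. The general case follows as in Lemma \ref{l2}. The last claim then follows by density.
\end{proof}

By H\"older's inequality,
\begin{equation}\label{lip}
\|\cN(\Phi)-\cN(\Phi')\|_{L^{4/3}(d\mu)}\lesssim(m+m^2)\|\Phi-\Phi'\|_{S(I)},\qquad m=\|\Phi\|_{S(I)}+\|\Phi'\|_{S(I)}.
\end{equation}

\begin{lemma}[Perturbation]\label{l4}
For each $M$ there is $\eta>0$ with the following property. Let $y$ be a free wave, let $\|\Phi'\|_S\le M$, and suppose that $e=\Phi'-y+\cD\cN(\Phi')$ has $\|e\|_S\le\eta$. Then \eqref{duh} has a global solution $\Phi$, and $\|\Phi-\Phi'\|_S\lesssim_M\|e\|_S$.
\end{lemma}

\begin{proof}
The difference $z=\Phi-\Phi'$ must solve $z=-e-\cD(\cN(\Phi'+z)-\cN(\Phi'))$. Divide $[0,\infty)$ into $O_M(1)$ consecutive intervals $I_i$ on which $\|\Phi'\|_{S(I_i)}$ is small. By \eqref{flat} and \eqref{lip}, for small $\eta$ we can solve for $z$ on each interval in turn by contraction, and
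\[
\|z\|_{S(I_i)}\lesssim\|e\|_S+\sum_{i'<i}\|z\|_{S(I_{i'})}.
\]
Negative times are treated in the same way.
\end{proof}

The same subdivision shows that solutions are unique. Taking $\Phi'=0$ gives $\|\Phi\|_S\lesssim\|\vec\Phi(0)\|_{\dot\cH}$ for small data.

If a solution lies in $S$, then $\cN(\Phi)\in L^{4/3}(d\mu)$. By \eqref{flat}, $\vec\Phi$ is bounded and continuous in $\dot\cH$. The Duhamel integral converges as $t\to\pm\infty$, so $\Phi$ scatters. Lemma \ref{l4} gives continuous dependence on the data. Hence it remains only to construct solutions in $S$ and to bound their norms.

\section{Conformal energy and a Morawetz estimate}
For $\vec v\in\cH^1$, write $|\partial v|^2=|v_\tau|^2+|v_\theta|^2$ and
\[
\cE=\int_0^\pi\tfrac12|\partial v|^2+\frac{W(v)}{s^2}\,d\theta.
\]
Since $2\partial_\tau=(1+t^2+r^2)\partial_t+2tr\partial_r$, this is the conformal energy, combined with the ordinary energy. Because $v$ vanishes at $\theta=0$ and $\theta=\pi$, and $W\ge0$, the Cauchy--Schwarz and Hardy inequalities give
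\begin{equation}\label{hardy}
|v|^2\lesssim s\,\cE,\qquad\int_{s\le R}\frac{|v|^2}{s^2}\,d\theta\lesssim\int_{s\le R}|v_\theta|^2\,d\theta,\qquad\|\vec v\|_{\cH^1}^2\lesssim\cE.
\end{equation}
We also have
\begin{equation}\label{Nv}
\|s^{-2}\cN(v)\|_{L^1_\tau L^2_\theta}\lesssim|I|^{1/2}(1+\|v\|_{L^\infty})\|v/s\|_{L^4}^2\lesssim|I|^{1/2}\big(\|v\|_{X(I)}^2+\|v\|_{X(I)}^3\big).
\end{equation}

\begin{proposition}[Local energy estimate]\label{p1}
Let $T\le\pi$, $G\in L^1_\tau L^2_\theta$, and let $v\in X([0,T])$ solve $v_{\tau\tau}+Lv=-s^{-2}\cN(v)-G$. Then
\[
\sup_{[0,T]}\cE+\sup_{R>0}\frac1R\int_0^T\!\!\int_{s\le R}|\partial v|^2\,d\theta\,d\tau\lesssim\cE(0)+\int_0^T\!\!\int_0^\pi|G||\partial v|\,d\theta\,d\tau.
\]
\end{proposition}

\begin{proof}
Let $q(\theta)=\dfrac{s\cos\theta}{R+s}$. Multiplying the equation by $v_\tau$ and by $qv_\theta$ gives
\begin{align}
\frac{d}{d\tau}\cE&=-\int G\cdot v_\tau\,d\theta,\label{en}\\
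-\frac d{d\tau}\int q\,v_\tau\cdot v_\theta\,d\theta&=\int\frac{q'}2|\partial v|^2-\Big(\frac q{s^2}\Big)'W(v)+q\,G\cdot v_\theta\,d\theta.\label{mor}
\end{align}

To justify these identities, write $W=W_2+W_3$ with $W_2$ quadratic. By \eqref{Nv}, $v$ solves a linear equation with source $G+s^{-2}\cN(v)\in L^1_\tau L^2_\theta$. For that equation the identities hold with $W_2$ in place of $W$. Indeed, they hold for finite sums of eigenfunctions, with no boundary terms since $q=O_R(s)$. They extend by continuity, since $(q/s^2)'=O_R(s^{-2})$.

The terms involving $W_3$ come from the chain rule $\partial W_3(v)=\cN(v)\cdot\partial v$. We apply it on $\{s>\delta\}$ and let $\delta\to0$. The boundary term is $qs^{-2}W_3(v)=O(\delta^{1/2})$, by \eqref{hardy}.

Now \eqref{en} bounds $\sup\cE$. In \eqref{mor} we have $|q|\le1$ and
\[
-\Big(\frac q{s^2}\Big)'=\frac1{R+s}+\frac{(R+2s)\cos^2\theta}{s^2(R+s)^2}>0,\qquad
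q'=\frac{R\cos^2\theta}{(R+s)^2}-\frac{s^2}{R+s}\ge\frac R{(R+s)^2}-2.
\]
Integrate \eqref{mor} over $[0,T]$ and drop the nonnegative term containing $W$. This gives
\[
\int_0^T\!\!\int\frac{R}{(R+s)^2}|\partial v|^2\,d\theta\,d\tau\lesssim\sup\cE+\int_0^T\!\!\int|G||\partial v|\,d\theta\,d\tau.
\]
The weight on the left is at least $\frac1{4R}$ where $s\le R$.
\end{proof}

\section{A modified small data problem}
Fix a dyadic number $N\ge2$, and let $\chi$ be the indicator function of $\{s\le1/N\}$. Set $\mathcal C=\cN(v+w)-\cN(v)$, so that
\begin{equation}\label{C}
|\mathcal C|\lesssim\big(|v|+|v|^2+|w|+|w|^2\big)|w|.
\end{equation}
We look for a solution of \eqref{strip} of the form $\Phi=v+w$, where
\begin{equation}\label{split}
\begin{aligned}
v_{\tau\tau}+Lv&=-s^{-2}\cN(v)-s^{-2}(1-\chi)\mathcal C,\\
w_{\tau\tau}+Lw&=-s^{-2}\chi\,\mathcal C.
\end{aligned}
\end{equation}
By \eqref{C} and H\"older's inequality, for $\sigma\ge0$,
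\begin{equation}\label{near}
\begin{gathered}
\|s^\sigma\chi\mathcal C\|_{L^{4/3}(d\mu)}\lesssim\beta\,\|s^\sigma w\|_{Y},\\
\beta:=\|\chi v\|_{L^2(d\mu)}\big(1+\|\chi v\|_{L^\infty}\big)+\|w\|_Y+\|w\|_Y^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{l5}
There is $\epsilon_0>0$, independent of $N$, with the following property. If $\|\vec w(\tau_0)\|_{\cH^{1/2}}\le\epsilon_0$ and $\|\vec v(\tau_0)\|_{\cH^1}\le B'$, then \eqref{split} has a solution in $X(I)\times Y(I)$ on an interval $I$ starting at $\tau_0$. The length of $I$ depends only on $N$ and $B'$.
\end{lemma}

\begin{proof}
We use \eqref{inh3} for $v$ and \eqref{inh1} with $\sigma=0$ for $w$, on the set where $\|v\|_X\lesssim1+B'$ and $\|w\|_Y\lesssim\epsilon_0$. Since $s>1/N$ on the support of $1-\chi$,
\[
\|s^{-2}(1-\chi)\mathcal C\|_{L^1_\tau L^2_\theta}\le N|I|^{1/2}\|\mathcal C\|_{L^2(d\mu)}\lesssim N|I|^{1/2}\big(1+\|v\|_X^2\big)\big(\|w\|_Y+\|w\|_Y^3\big).
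\]
The other two sources are bounded by \eqref{Nv} and \eqref{near}. In \eqref{near} we use that $\|v\|_{L^p(d\mu)}\lesssim|I|^{1/p}\|v\|_{X(I)}$ for $p\ge2$, by Hardy's inequality.

As $\cN$ is a polynomial, the same inequalities apply to differences. Every term that involves $v$, or occurs in the equation for $v$, carries a positive power of $|I|$. The remaining term $\chi\cN(w)$ has Lipschitz constant $O(\epsilon_0)$. So the Duhamel map is a contraction when $\epsilon_0$ and then $|I|$ are small.
\end{proof}

For a solution of \eqref{split} on $[0,T]$, $T\le\pi$, define
\begin{equation}\label{M}
\cM(T)=\sup_{[0,T]}\cE+\max_{R}\frac1R\int_0^T\!\!\int_{s\le R}|\partial v|^2\,d\theta\,d\tau.
\end{equation}
Here $\cE$ is the conformal energy of $v$, and $R$ runs over the dyadic numbers in $[1/N,1]$. The function $\cM$ is continuous.

\begin{proposition}\label{p2}
There is $\epsilon_1>0$, independent of $N$, with the following property. Let $(v,w)$ solve \eqref{split} on $[0,T]$, with $\vec w(0)$ in the spectral subspace $\{\sqrt L>N\}$. Suppose that $\cM(T)\le\epsilon_1^2N$ and $\|w\|_{Y([0,T])}\le\epsilon_1$. Then on $[0,T]$, for $0<R\le1$,
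\begin{align}
\sup_\tau\|\vec w\|_{\cH^{1/2}}+\|w\|_Y&\lesssim\|\vec w(0)\|_{\cH^{1/2}},\label{w1}\\
\|(Ns)^{1/8}w\|_Y+(N/R)^{1/2}\|w\|_{L^2(s\le R)}&\lesssim N^{1/8}\|\vec w(0)\|_{\cH^{3/8}}.\label{w2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{hardy}, and by \eqref{M} with $R=1/N$,
\[
\|\chi v\|_{L^\infty}^2+\|\chi v\|_{L^2(d\mu)}^2\lesssim\cM(T)/N\le\epsilon_1^2.
\]
So $\beta\lesssim\epsilon_1$ in \eqref{near}. Insert \eqref{near} into \eqref{inh1} with $\sigma=0$ and $\sigma=\frac18$. For small $\epsilon_1$ the source is absorbed by the left side. This proves \eqref{w1} and bounds the first term in \eqref{w2}.

For the second term, the spectral condition gives $N^{1/2}\|\vec w(0)\|_{\cH^0}\le N^{1/8}\|\vec w(0)\|_{\cH^{3/8}}$. Also $(Ns)^{1/2}\le(Ns)^{1/8}$ on the support of $\chi$, so
\[
N^{1/2}\|s^{1/2}\chi\mathcal C\|_{L^{4/3}(d\mu)}\lesssim\|(Ns)^{1/8}w\|_Y.
\]
Now apply \eqref{inh2}.
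\end{proof}

\section{Scattering for large data}
\begin{theorem}\label{t3}
For all data in $\dot\cH$, equation \eqref{duh} has a global solution $\Phi\in S$.
\end{theorem}

\begin{remark}
The bound obtained in this section depends on the data, and not only on their norm. The next section removes this dependence.
\end{remark}

\begin{proof}
By Lemma \ref{l3} and time reversal, it suffices to solve \eqref{strip} on $[0,\pi]$, with $\Phi\in Y([0,\pi])\subset L^{8/3}\cap L^4(d\mu)$, for arbitrary data in $\cH^{1/2}$.

\medskip
\emph{Choice of $N$.} Let $\gamma_k$ be the $\cH^{1/2}$ norm of the projection of the data onto $\{\sqrt L=k\}$. Put $B^2=\sum\gamma_k^2$ and
\[
c_N^2=\sum_k\min\Big\{\frac kN,\Big(\frac Nk\Big)^{1/4}\Big\}\gamma_k^2.
\]
Then $\sum_{j\ge1}c_{2^j}^2\lesssim B^2$. Since $\sum1/j$ diverges,
\begin{equation}\label{pigeon}
\liminf_{N\to\infty,\ N\text{ dyadic}}c_N^2\log N=0.
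\end{equation}

Let $\vec v(0)$ and $\vec w(0)$ be the projections of the data onto $\{\sqrt L\le N\}$ and $\{\sqrt L>N\}$, and write $c=c_N$. Then
\begin{equation}\label{init}
\|\vec v(0)\|_{\cH^1}^2\le c^2N,\qquad N^{1/8}\|\vec w(0)\|_{\cH^{3/8}}\le c,\qquad\lim_{N\to\infty}\|\vec w(0)\|_{\cH^{1/2}}=0.
\end{equation}
Hardy's inequality $s^{-2}\lesssim L$ and operator monotonicity give $s^{-1}\lesssim L^{1/2}$. Therefore
\[
\int\frac{|v|^4}{s^2}\,d\theta\le\Big\|\frac{|v|^2}s\Big\|_{L^\infty}\int\frac{|v|^2}s\,d\theta\lesssim\|v\|_{H^1}^2\|v\|_{H^{1/2}}^2.
\]
Since $W(v)\lesssim|v|^2+|v|^4$, it follows that
\begin{equation}\label{E0}
\cE(0)\lesssim(1+B^2)c^2N.
\end{equation}
By \eqref{pigeon} and \eqref{init}, we may fix $N$ so that the three quantities
\begin{equation}\label{small}
\frac1{\log N},\qquad(1+B^2)c^2\log N,\qquad\|\vec w(0)\|_{\cH^{1/2}}
\end{equation}
are as small as we wish. In particular $c\le1$.

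\medskip
\emph{The cross terms.} Suppose that $(v,w)$ solves \eqref{split} on $[0,T]$, $T\le\pi$, and that
\begin{equation}\label{boot}
\cM:=\cM(T)\le\frac N{\log N},\qquad\|w\|_{Y([0,T])}\le\epsilon_1.
\end{equation}
Then Proposition \ref{p2} applies. We estimate $G=s^{-2}(1-\chi)\mathcal C$ on the sets
\[
\Omega_R=[0,T]\times\{R/2<s\le R\},\qquad R\in[2/N,1]\text{ dyadic},
\]
which cover its support. On $\Omega_R$, \eqref{hardy} gives $|v|+|v|^2\lesssim1+\cM R$. Since $Ns\ge1$ there, \eqref{w2} and \eqref{init} give
\[
\|w\|_{L^2(\Omega_R)}\lesssim c\,(R/N)^{1/2}
\]
and
\[
\big\||w|^2+|w|^3\big\|_{L^2(\Omega_R)}\lesssim R\big(\|w\|_{L^4(\Omega_R,d\mu)}^2+\|w\|_{L^6(\Omega_R,d\mu)}^3\big)\lesssim cR.
\]
By \eqref{C} and the inequality $(R/N)^{1/2}\le R$,
\[
\|G\|_{L^2(\Omega_R)}\lesssim R^{-2}\Big((1+\cM R)\,c\,(R/N)^{1/2}+cR\Big)\lesssim c\Big(\frac1R+\frac{\cM}{(NR)^{1/2}}\Big).
\]
On the other hand, $\|\partial v\|_{L^2(\Omega_R)}\le(\cM R)^{1/2}$ by \eqref{M}. Summing over the $\log_2N$ values of $R$,
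\begin{equation}\label{cross}
\begin{aligned}
\int_0^T\!\!\int|G||\partial v|\,d\theta\,d\tau&\lesssim c\,\cM^{1/2}\sum_R\Big(R^{-1/2}+\frac{\cM}{N^{1/2}}\Big)\\
&\lesssim c\,(\cM N)^{1/2}\Big(1+\frac{\cM\log N}N\Big)\lesssim c\,(\cM N)^{1/2}.
\end{aligned}
\end{equation}
The last step uses \eqref{boot}.

\medskip
\emph{Conclusion.} Proposition \ref{p1}, \eqref{E0} and \eqref{cross} give $\cM\lesssim(1+B^2)c^2N+c(\cM N)^{1/2}$. Hence $\cM\lesssim(1+B^2)c^2N$. If the quantities \eqref{small} are small enough, this bound and \eqref{w1} imply
\begin{equation}\label{improved}
\cM(T)\le\frac N{2\log N},\qquad\|w\|_{Y([0,T])}\le\frac{\epsilon_1}2,\qquad\sup_{[0,T]}\|\vec w\|_{\cH^{1/2}}\le\epsilon_0.
\end{equation}

The bounds \eqref{improved} hold at $T=0$. Whenever they hold, Lemma \ref{l5} and \eqref{hardy} extend the solution by a length of time that depends only on $N$. Since \eqref{boot} implies \eqref{improved}, continuity in $T$ shows that \eqref{improved} persists on the extension. After finitely many steps we reach $T=\pi$.

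Finally, \eqref{hardy} shows that $v\in L^2(d\mu)\cap L^\infty\subset Y([0,\pi])$. Thus $\Phi=v+w\in Y([0,\pi])$, and adding the two equations in \eqref{split} gives \eqref{strip}.
\end{proof}

\section{Profile decomposition}
It remains to bound $\|\Phi\|_S$ in terms of the norm of the data. As in \cite{D1,D2}, this follows from Theorem \ref{t3} by compactness. For $\lambda>0$ and $t_0\in\R$, the map
\[
\Gamma y(t,r)=y\Big(\frac{t-t_0}\lambda,\frac r\lambda\Big)
\]
preserves \eqref{sys}, the norms $L^p(d\mu)$, and the $\dot\cH$ norm of a free wave.

\begin{theorem}[Profile decomposition]\label{t4}
Let $y_n$ be free waves with $\|\vec y_n(0)\|_{\dot\cH}\le B$. After passing to a subsequence, there are free waves $y^j$, and maps $\Gamma_n^j$ with parameters $(\lambda_n^j,t_n^j)$, such that for every $J$,
\[
y_n=\sum_{j\le J}\Gamma^j_ny^j+\varrho_n^J,\qquad\sum_j\|\vec y^{\,j}(0)\|_{\dot\cH}^2\le B^2,\qquad\lim_{J\to\infty}\limsup_{n\to\infty}\|\varrho_n^J\|_S=0.
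\]
For $j\ne k$,
\begin{equation}\label{orth}
\Big|\log\frac{\lambda_n^j}{\lambda_n^k}\Big|+\frac{|t_n^j-t_n^k|}{\lambda^j_n}\to\infty.
\end{equation}
\end{theorem}

\begin{proof}
Take a component $y$ with eigenvalue $\ell(\ell+1)$. Then $r^{-\ell-1}y$ is a radial free wave on $\R^d$, $d=2\ell+3$. Up to constants, its $\dot H^{1/2}\times\dot H^{-1/2}$ norm is the $\dot\cH$ norm of $y$, and its $L^p_{t,x}$ norm for $p=\frac{2(d+1)}{d-1}$ is $\|y\|_{L^p(d\mu)}$.

For one component, the statement with $L^p(d\mu)$ in place of $S$ is therefore the theorem of Ramos \cite{Ra}, in the radial form given in \cite{D1} and \cite[Section 7]{D2}. That theorem also bounds the remainders in $\dot\cH$. Since $2<p\le4$, interpolation with \eqref{flat} for the exponents $2$ and $6$ makes them small in $S$.

Apply this to each component. Along a subsequence, any two of the resulting parameter sequences either satisfy \eqref{orth} or differ by a convergent sequence of maps $\Gamma$. In the second case we combine their profiles into one $V$-valued profile.
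\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $y_n$ be as in Theorem \ref{t4}, and let $\Phi_n$ be the corresponding solutions of \eqref{duh}. It suffices to show that $\|\Phi_n\|_S$ is bounded along a subsequence. We may assume that $-t_n^j/\lambda_n^j\to T^j\in[-\infty,\infty]$ for each $j$. Let $\Phi^j\in S$ solve
\[
\Phi^j(t)=y^j(t)-\int_{T^j}^t\frac{\sin((t-t')\sqrt\cL)}{\sqrt\cL}\,r^{-2}\cN(\Phi^j(t'))\,dt'.
\]
If $T^j$ is finite, $\Phi^j$ is given by Theorem \ref{t3}. If $T^j=\pm\infty$, we first solve by contraction on a neighborhood of $T^j$ where $y^j$ has small $S$ norm, and then extend by Theorem \ref{t3}. By the small data bound, $\|\Phi^j\|_S\lesssim\|\vec y^{\,j}(0)\|_{\dot\cH}$ for all but finitely many $j$. Hence $\sum_j\|\Phi^j\|_S^2<\infty$.

The $L^{4/3}(d\mu)$ norm of $\cN(\Phi^j)$ between the times $T^j$ and $-t_n^j/\lambda_n^j$ tends to zero. By \eqref{flat},
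\begin{equation}\label{prof}
\big\|\Gamma_n^j\Phi^j-\Gamma_n^jy^j+\cD\cN(\Gamma^j_n\Phi^j)\big\|_S\to0.
\end{equation}

By \eqref{orth}, if $j\ne k$ and $f,g\in C_0^\infty(\R\times(0,\infty))$, then $\Gamma_n^jf$ and $\Gamma_n^kg$ have disjoint supports for large $n$. Approximate each $\Phi^j$ in $S$ by such functions and use \eqref{lip}. For fixed $J$ and $p\in\{\frac83,4\}$, this gives
\[
\Big\|\sum_{j\le J}\Gamma_n^j\Phi^j\Big\|_{L^p(d\mu)}^p\to\sum_{j\le J}\|\Phi^j\|_{L^p(d\mu)}^p
\]
and
\[
\Big\|\cN\Big(\sum_{j\le J}\Gamma_n^j\Phi^j\Big)-\sum_{j\le J}\cN(\Gamma_n^j\Phi^j)\Big\|_{L^{4/3}(d\mu)}\to0.
\]

Set $\Phi_n^J=\sum_{j\le J}\Gamma_n^j\Phi^j+\varrho_n^J$. Since $p>2$, the first limit shows that $\limsup_n\|\Phi_n^J\|_S<M$ for all large $J$, with $M$ independent of $J$. The second limit, together with \eqref{prof}, \eqref{flat}, \eqref{lip} and the smallness of $\varrho_n^J$, shows that
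\[
\lim_{J\to\infty}\limsup_{n\to\infty}\big\|\Phi_n^J-y_n+\cD\cN(\Phi_n^J)\big\|_S=0.
\]
Fix $J$ large. Lemma \ref{l4} then bounds $\|\Phi_n\|_S$ uniformly for large $n$. The bound in $\dot\cH$ follows from \eqref{flat} and \eqref{lip}. This proves Theorem \ref{t2}, and Theorem \ref{t1} follows by Section 2.
\end{proof}

\end{document}
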